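\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\kt}{\rangle}
\newcommand{\br}{\langle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A Short Proof that Isospectral Pseudo-Hermitian Hamiltonians Are
Pseudo-Superpartners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mostafazadeh proved that two diagonalizable Hamiltonians with discrete spectra
and real or complex-conjugate pairs of eigenvalues share their nonzero
eigenvalues and multiplicities if and only if they have the form $L^\sharp L$
and $LL^\sharp$. We give a short, self-contained proof in which $L$ merely
matches the two eigenbases and the eigenvalues are placed in one of the metric
operators. It needs no canonical form, no choice of signs, and no distinction
between positive, negative, and nonreal eigenvalues. The argument applies to
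unbounded Hamiltonians. For Riesz bases of eigenvectors the same formulas give
boundedly invertible metrics, which need not exist for other bases. We
illustrate the construction on two-level systems.
\end{abstract}

\section{Introduction}

Let $\cH_1$ and $\cH_2$ be Hilbert spaces carrying Hermitian invertible
operators $\eta_1$ and $\eta_2$, which we call metrics. The pseudo-adjoint of
$L:\cH_1\to\cH_2$ is $L^\sharp:=\eta_1^{-1}L^\dagger\eta_2$, and the products
$L^\sharp L$ and $LL^\sharp$ are called pseudo-superpartners \cite{m1,m2}. The
main result of \cite{m2}, its Theorem~3, characterizes such pairs by their
spectra within the class of diagonalizable pseudo-Hermitian Hamiltonians. The
proof given there uses the spectral criterion for pseudo-Hermiticity and a
canonical form for the metrics. It then selects signs in the metrics and
coefficients in $L$ according to whether an eigenvalue is nonnegative,
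negative, above the real axis, or below it. The resulting calculation,
described as lengthy, is omitted, and unequal kernels call for a further check.

Our aim is a proof without these steps. For matrices it fits in a few lines.
In their eigenbases both Hamiltonians have the form $\Lambda\oplus0$, with
$\Lambda$ diagonal and invertible and with zero blocks of possibly different
sizes. Let $J=J^\dagger=J^{-1}$ be a permutation matrix that exchanges
conjugate eigenvalues. Then $J\Lambda$ is Hermitian, and
\[
L=1\oplus0,\qquad \eta_1=J\oplus1,\qquad \eta_2=J\Lambda\oplus1
\qquad\Longrightarrow\qquad L^\sharp=\Lambda\oplus0,
\]
where the metrics are specified by their Gram matrices. Thus $L^\sharp L$ and
$LL^\sharp$ are the given Hamiltonians.

The ingredients have a history. The metric $\eta_1$ is that of \cite{m1}, and
$L$ belongs to the family of intertwiners $L(\alpha)$ of \cite{m2}, although it
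is not the member used there. That a metric times an invertible Hamiltonian is
again a metric appears in \cite{mr}, and goes back to the study of products of
two Hermitian matrices \cite{carlson}. In finite dimensions the theorem can
also be read off from the much longer classifications of all triples
$(L,\eta_1,\eta_2)$ in \cite{mmx,mssz}. The closest precedent for our choice
is \cite{mssz}, where an invertible map is normalized to the identity and the
spectral data are carried by the two forms. The converse implication is the
usual commutation argument \cite{deift}. What we add is the assembly of these
ideas into a direct proof, valid in any dimension, that depends on none of the
results just cited.

As in \cite{m2}, we call $H$ diagonalizable with a discrete spectrum if there
are countably many vectors $\psi_k,\phi_k$ with
\begin{gather}
H\psi_k=E_k\psi_k,\qquad H^\dagger\phi_k=E_k^*\phi_k,\qquad
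\br\phi_j|\psi_k\kt=\delta_{jk},\label{bi}\\
\sum_k|\psi_k\kt\br\phi_k|=\sum_k|\phi_k\kt\br\psi_k|=1.\label{complete}
\end{gather}
The sums converge strongly in some fixed order, and eigenvalues are repeated
according to multiplicity. Again as in \cite{m2}, the two members of a
complex-conjugate pair are understood to have equal multiplicities.

Section~2 fixes the conventions for unbounded operators, and Section~3 contains
the proof. Section~4 is a supplement on the boundedness of the inverse metrics.
Section~5 treats two-level systems, and Section~6 concludes.

\section{Components and Domains}

The operator $H$ is closable because $H^\dagger$ is densely defined, and we
take it to be closed. By (\ref{complete}) a vector $x$ is determined by its
components $x_k:=\br\phi_k|x\kt$, and
\begin{equation}
Hx=z\quad\Longleftrightarrow\quad z_k=E_kx_k\ \text{ for all }k.\label{H}
\end{equation}
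Indeed, $Hx=z$ gives $z_k=\br H^\dagger\phi_k|x\kt=E_kx_k$. Conversely, if
$z_k=E_kx_k$, then $H$ sends the partial sums of $\sum x_k\psi_k$ to those of
$\sum z_k\psi_k$, and closedness gives $Hx=z$. It follows that the multiplicity
$d(E)\in\{0,1,\dots,\infty\}$ of $E$ is the number of labels with $E_k=E$, and
that the linear span $\cD$ of the $\psi_k$ is a core for $H$.

Domains are not specified in \cite{m2}. We give products their natural domains
and write $H\doteq M$ if $M$ is a restriction of $H$ whose domain contains
$\cD$, so that $H$ is the closure of $M$. An invertible operator means an
injective one with dense range. In finite dimensions $\doteq$ is equality and
invertibility has its usual meaning. Section~4 gives literal equality and
bounded inverses for Riesz bases.

\section{Factoring Isospectral Hamiltonians}

Let $H_1$ and $H_2$ be as above, with real or complex-conjugate pairs of
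eigenvalues. Denote their biorthonormal systems by $\{\psi_k,\phi_k\}$ and
$\{\psi'_k,\phi'_k\}$, and the components of $x\in\cH_1$ and $y\in\cH_2$ by
$x_k$ and $y_k$.

Suppose that $d_1(E)=d_2(E)$ for all $E\neq0$. We may then label the nonzero
eigenvalues $E_k$ of both operators by one set $K$. Let $Z_i$ label the zero
modes of $H_i$. Choose an involution $k\mapsto\bar k$ of $K$ with
$E_{\bar k}=E_k^*$, and put $\bar k:=k$ on $Z_i$. Set $w_k:=E_k$ on $K$ and
$w_k:=1$ on $Z_2$, and define
\begin{equation}
L:=\sum_{K}|\psi'_k\kt\br\phi_k|,\qquad
\eta_1:=\sum_{K\cup Z_1}|\phi_{\bar k}\kt\br\phi_k|,\qquad
\eta_2:=\sum_{K\cup Z_2}w_k|\phi'_{\bar k}\kt\br\phi'_k|.\label{def}
\end{equation}
These series can be made to converge absolutely in operator norm, since
(\ref{bi}) and (\ref{complete}) allow us to shrink each left eigenvector while
enlarging its right partner. First make $\sum|w_k|\|\phi'_k\|^2$ finite, then
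make $\sum\|\phi_k\|^2$ and $\sum_K\|\psi'_k\|\|\phi_k\|$ finite, and apply the
Cauchy--Schwarz inequality.

Taking the adjoint exchanges the terms $k$ and $\bar k$ of $\eta_i$, so
$\eta_i$ is Hermitian. Biorthonormality gives
\begin{equation}
\br\psi_{\bar k}|\eta_1x\kt=x_k,\qquad
\br\psi'_{\bar k}|\eta_2y\kt=w_ky_k.\label{key}
\end{equation}
Hence $\eta_i$ is injective and, being Hermitian, has dense range. Now
$x=L^\sharp y$ means $\eta_1x=L^\dagger\eta_2y$. Pairing this equation with the
complete set $\{\psi_{\bar k}\}$ turns it into
$x_k=\br L\psi_{\bar k}|\eta_2y\kt$. By (\ref{def}) and (\ref{key}), therefore,
\begin{align}
y=Lx\quad&\Longleftrightarrow\quad
y_k=x_k\ \text{ on }K,\quad y_k=0\ \text{ on }Z_2,\label{L}\\
x=L^\sharp y\quad&\Longleftrightarrow\quad
x_k=E_ky_k\ \text{ on }K,\quad x_k=0\ \text{ on }Z_1.\label{Ls}
\end{align}
Both products $L^\sharp L$ and $LL^\sharp$ are thus defined on all basis
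eigenvectors, and both multiply every component by the corresponding
eigenvalue. By (\ref{H}),
\begin{equation}
H_1\doteq L^\sharp L,\qquad H_2\doteq LL^\sharp.\label{main}
\end{equation}

Conversely, let (\ref{main}) hold for some $L$, $\eta_1$, and $\eta_2$, bounded
or not. Take $E\neq0$ and let $x$ be a finite linear combination of the
$\psi_k$ with $E_k=E$. From $L^\sharp Lx=Ex$ we see that $Lx\neq0$ if $x\neq0$,
and that $H_2(Lx)=LL^\sharp Lx=E\,Lx$. So $d_1(E)\leq d_2(E)$. Exchanging the
roles of $L$ and $L^\sharp$ gives the reverse inequality. This completes the
proof of Theorem~3 of \cite{m2}:
\begin{itemize}
\item[] {\bf Theorem}: Suppose that $H_1$ and $H_2$ are diagonalizable with
discrete spectra, and that the nonreal eigenvalues of each occur in conjugate
pairs. Then they have the same nonzero eigenvalues, with the same
multiplicities, if and only if (\ref{main}) holds for a linear operator $L$ and
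Hermitian invertible operators $\eta_1,\eta_2$.
\end{itemize}

The metrics (\ref{def}) also make the Hamiltonians pseudo-Hermitian. For $x$ in
the domain of $H_1$, Equation~(\ref{key}) gives
$\br\psi_{\bar k}|\eta_1H_1x\kt=E_kx_k=\br H_1\psi_{\bar k}|\eta_1x\kt$. Since
the $\psi_k$ span a core, $\eta_1H_1x=H_1^\dagger\eta_1x$. The same holds for
$H_2$, with an extra factor $w_k$ in each term. As $\eta_i$ maps the span of
the right eigenvectors onto that of the left ones, we have
$H_i^\dagger\doteq\eta_iH_i\eta_i^{-1}$. Taking $H_1=H_2$, we recover the
corollary drawn in \cite{m2}.
\begin{itemize}
\item[] {\bf Corollary}: Any $H$ satisfying the hypotheses of the theorem
admits a factorization $H\doteq L^\sharp L$ in which $H$ is pseudo-Hermitian
with respect to both metrics.
\end{itemize}

\section{Boundedness of the Inverse Metrics}

A Riesz basis is the image of an orthonormal basis under a bounded operator
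with a bounded inverse. When pseudo-Hermitian quantum mechanics is formulated
with boundedly invertible metrics, diagonalizability is taken to mean that the
eigenvectors can be scaled to form such a basis \cite{m3}. Suppose that this
holds for $H_1$ and $H_2$, and that $d_1(E)=d_2(E)$ for $E\neq0$. Only the
normalization in Section~3 has to change.

Scale the eigenvectors so that $\{\psi_k\}$ and $\{|w_k|^{-1/2}\psi'_k\}$ are
Riesz bases. Then $T_1x:=(x_k)$ and $T_2y:=(|w_k|^{1/2}y_k)$ are isomorphisms
onto $\ell^2$ spaces, whose standard bases we denote by $\{e_k\}$. The series
for the metrics converge strongly to
\[
\eta_i=T_i^\dagger J_iT_i,\qquad J_1e_k:=e_{\bar k},\qquad
J_2e_k:=\frac{w_k}{|w_k|}\,e_{\bar k}.
\]
Each $J_i$ is Hermitian and unitary, so $\eta_i$ is bounded with a bounded
inverse, and (\ref{key}) holds.

Define $L$ by (\ref{L}). In the coordinates $T_i$ it annihilates the zero modes
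and multiplies by $|E_k|^{1/2}$ on $\ell^2(K)$, with maximal domain. It is
therefore closed, and the $\psi_k$ span a core for it. Consequently
$x=L^\sharp y$ can still be tested on the $\psi_{\bar k}$, and (\ref{Ls})
holds. So $L^\sharp$ multiplies by $E_k|E_k|^{-1/2}$ on $\ell^2(K)$, again with
maximal domain. Since $|E_k|\leq1+|E_k|^2$, each of the two products has the
domain $\{\xi\in\ell^2:(E_k\xi_k)\in\ell^2\}$, which by (\ref{H}) is that of
the corresponding Hamiltonian. Finally, $\eta_iH_i\eta_i^{-1}$ is now closed,
and hence equal to $H_i^\dagger$. We have shown the following.
\begin{itemize}
\item[] {\bf Proposition}: For Hamiltonians with Riesz bases of eigenvectors,
the theorem and its corollary hold with $L$ closed, with the metrics and their
inverses bounded, and with $\doteq$ replaced by equality of operators,
including domains.
\end{itemize}

Bounded metrics with unbounded inverses are familiar for Hamiltonians that lack
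a Riesz eigenbasis \cite{sk}. Under (\ref{bi}) and (\ref{complete}) alone they
cannot be excluded from the theorem. To see this we use Babenko's result
\cite{babenko} that, for $|\alpha|<1/2$, the functions $|t|^\alpha e^{int}$
with $n=0,1,-1,2,-2,\dots$ form a Schauder basis of $L^2(-\pi,\pi)$. Put
\[
\psi_n:=(2\pi)^{-1/2}|t|^{1/4}e^{int},\qquad
\phi_n:=(2\pi)^{-1/2}|t|^{-1/4}e^{int},\qquad E_n:=n,
\]
and define $H$ by (\ref{H}). It is closed and satisfies (\ref{bi}) and
(\ref{complete}). Suppose that $H\doteq L^\sharp L$ with $\eta_1$ and
$\eta_1^{-1}$ bounded. The matrix
$n\br\psi_m|\eta_1\psi_n\kt=\br L\psi_m|\eta_2L\psi_n\kt$ is Hermitian, so
$\br\psi_m|\eta_1\psi_n\kt=0$ for $m\neq n$, that is, $\eta_1\psi_n=c_n\phi_n$.
The norms of $\psi_n$ and $\phi_n$ do not depend on $n$, so $|c_n|\geq c>0$.
For finite sums this yields
\[
\Big\|\sum a_n\phi_n\Big\|\leq\|\eta_1\|\,\Big\|\sum a_nc_n^{-1}\psi_n\Big\|
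\leq\pi^{1/4}c^{-1}\|\eta_1\|\Big(\sum|a_n|^2\Big)^{1/2}.
\]
Multiplication by $|t|^{-1/4}$ would then be bounded on $L^2(-\pi,\pi)$, which
is false.

\section{Application: Two-Level Systems}

A traceless $2\times2$ Hamiltonian $H$ with a real nonzero determinant has
eigenvalues $\pm E$ with $E$ real or imaginary. These two cases are factored
separately in \cite{m2}. With $H_1=H_2=H$ and a common eigenbasis,
(\ref{def}) gives in both cases
\[
L=1,\qquad\eta_2=\eta_1H,\qquad L^\sharp=H.
\]

The other example of \cite{m2} pairs the classical oscillator with a spin:
\[
H_1=\begin{pmatrix}0&i\\-i\omega^2&0\end{pmatrix},\qquad
H_2=\begin{pmatrix}\omega&0\\0&-\omega\end{pmatrix},\qquad\omega>0.
\]
For the eigenvalues $\pm\omega$ take $\psi_\pm=(2\omega)^{-1}(1,\mp i\omega)^T$
and $\phi_\pm=(\omega,\mp i)^T$, and use the standard basis for $H_2$. Then
$\eta_2=H_2$ and
\[
L=\begin{pmatrix}\omega&i\\\omega&-i\end{pmatrix},\qquad
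\eta_1=\begin{pmatrix}2\omega^2&0\\0&2\end{pmatrix},\qquad
L^\sharp=\frac12\begin{pmatrix}1&-1\\-i\omega&-i\omega\end{pmatrix}.
\]
Multiplying out confirms that $L^\sharp L=H_1$ and $LL^\sharp=H_2$.

\section{Conclusion}

The theorem leaves both the intertwiner and the metrics free. If the metrics
are first brought to canonical form, each eigenvalue has to be split between
$L$ and $L^\sharp$, and the splitting depends on where the eigenvalue lies. If
$L$ is fixed first, the whole eigenvalue can go into $\eta_2$, and the pairing
of conjugate eigenvalues is exactly what makes $\eta_2$ Hermitian. The
factorization then follows from the two identities (\ref{key}).

\end{document}
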